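\documentclass{amsart}
\usepackage{amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\D}{{\mathbb D}}
\newcommand{\B}{{\mathbf B}}
\newcommand{\hdim}{\dim_{\mathrm{H}}}
\newcommand{\lhdim}{\dim_{\mathrm{H}}^{\mathrm{loc}}}
\newcommand{\bdim}{\dim_{\mathrm{B}}}
\newcommand{\ubdim}{\overline{\dim}_{\mathrm{B}}}
\newcommand{\lbdim}{\dim_{\mathrm{B}}^{\mathrm{loc}}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title[The Dimension Formula for Fibonacci OPUC]{The Essential Support for Fibonacci Verblunsky Coefficients:\\ A Short Proof of the Dimension Formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{orthogonal polynomials, Fibonacci sequence, trace map, normal family}
\subjclass[2020]{Primary 42C05; Secondary 28A80, 37D05}

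\begin{abstract}
We give a short proof of the theorem of Damanik, Munger, and Yessen on the local Hausdorff and box-counting dimensions of the essential support of a measure on the unit circle with Fibonacci Verblunsky coefficients. The proof magnifies the set and identifies the limits by means of Montel's theorem. It uses no center-stable manifolds, transversality, or holonomy, and it applies at every point of the set.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

By Verblunsky's theorem, the probability measures on the unit circle $\partial\D$ with infinite support are parametrized by the sequences $\{\alpha_n\}_{n\ge0}$ in the open unit disk $\D$. The sequence determines the CMV matrix of the measure, and it generates the orthonormal polynomials $\varphi_n$ and their reflections $\varphi_n^*$ through
\begin{equation}\label{e.szego}
\begin{pmatrix}\varphi_{n+1}(w)\\ \varphi_{n+1}^*(w)\end{pmatrix}
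=A(\alpha_n,w)\begin{pmatrix}\varphi_{n}(w)\\ \varphi_{n}^*(w)\end{pmatrix},
\quad
A(a,w)=\frac1{\sqrt{1-|a|^2}}\begin{pmatrix}w&-\bar a\\ -aw&1\end{pmatrix}.
\end{equation}

Fix distinct $\alpha,\beta\in\D$, and take for $\{\alpha_n\}$ the fixed point $\alpha\beta\alpha\alpha\beta\ldots$ of the Fibonacci substitution $\alpha\mapsto\alpha\beta$, $\beta\mapsto\alpha$. Let $\Sigma_{\alpha,\beta}$ be the essential support of the resulting measure, that is, its support with the isolated points deleted. Every sequence in the associated subshift leads to the same set.

Simon \cite[Section~12.8]{S2} described $\Sigma_{\alpha,\beta}$ in terms of bounded orbits of the Fibonacci trace map. This map has an invariant $I$, and on each level surface $\{I=V\}$ with $V>0$ its bounded orbits form a horseshoe $\Lambda_V$. The main result of Damanik, Munger, and Yessen \cite[Section~3]{DMY} is that, for $w\in\Sigma_{\alpha,\beta}$ outside a finite set,
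\begin{equation}\label{e.main}
\lbdim(\Sigma_{\alpha,\beta};w)=\lhdim(\Sigma_{\alpha,\beta};w)=\tfrac12\hdim\Lambda_{I(w)},
\end{equation}
together with explicit estimates when $I(w)$ is large or small. Here a local dimension at $w$ is the limit of the dimensions of $\Sigma_{\alpha,\beta}\cap J$ as the open arc $J$ shrinks to $w$. We prove all of this, with no exceptional set, in Theorems~\ref{t.main} and~\ref{t.bounds}. (If $I(w)=0$, the right-hand side of \eqref{e.main} is to be read as $1$.)

The difficulty is that $I(w)$ varies with $w$, so that a continuum of horseshoes is involved. Following Yessen \cite{Y,Y2}, the proof in \cite{DMY} assembles their stable manifolds into center-stable manifolds. It then uses the analyticity of these manifolds and a lemma of Bedford, Lyubich, and Smillie \cite{BLS} to limit the tangencies with the curve of initial conditions, and it shows that the holonomy is H\"older with exponent close to one. The box-counting dimension requires a further argument from \cite{Y2}. The same dimension formula underlies the work on continuum Fibonacci operators, from \cite{DFG} to the recent paper \cite{DEFGM}. Tangencies were later excluded, by an additional deformation argument, for Schr\"odinger operators \cite{DGY} and for Jacobi matrices \cite{FTY}. It is remarked in \cite{FTY} that this bears on the present model too, so our contribution is the proof and not the removal of the exceptional set.

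We work with one level surface at a time. Magnify $\Sigma_{\alpha,\beta}$ near $w$, and follow the magnification by iterating the trace map. The trace polynomials take the values $\pm1$ only on the real axis, so by Montel's theorem the magnified curves have nonconstant limits. The invariant is constant along each limit, which therefore runs in an unstable manifold of the single horseshoe $\Lambda_{I(w)}$. Hence all limits of magnifications have the same dimension, and an elementary covering and packing argument gives \eqref{e.main} for both dimensions at once.

Several ideas are borrowed. That reality forces rescaled unstable manifolds to form a normal family is due to Bedford and Smillie \cite{BS8,BSr}, whose methods Cantat \cite{C} brought to trace maps. We apply this idea to the curve of initial conditions, with a rescaling in the manner of Zalcman \cite{Z}. Reality of the spectrum is also used in \cite{DGY,FTY}. The escape rate in Lemma~\ref{l.green} is the dynamical Green function, studied for trace maps in \cite{C,G}. Reading off dimensions from magnifications goes back to Furstenberg \cite{F}, and Lemma~\ref{l.local} is a local form of his theorem and of its counterpart in \cite{FHKY}. We prove what we need of these.

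We quote three things, all of which are quoted in \cite{DMY} as well: Simon's description of $\Sigma_{\alpha,\beta}$ (Theorem~\ref{t.simon}), hyperbolicity on a fixed level surface (Theorem~\ref{t.hyp}, with the textbook facts in Appendix~\ref{a.hyp}), and the estimates for the Fibonacci Hamiltonian (Theorem~\ref{t.schr}). The last is needed only for the numerical bounds and at zeros of $I$. No result of \cite{DMY,DGY,FTY,Y,Y2} is used. The auxiliary theory of arbitrary analytic curves in \cite[Section~2]{DMY} is bypassed, not reproved, and the separate results on individual measures in \cite[Section~4]{DMY} are not discussed.

\section{Trace Map, Invariant, and Magnified Curves}\label{sec:trace}

We regard the trace map and its invariant,
$$
T(x,y,z)=(2xy-z,x,y),\qquad I(x,y,z)=x^2+y^2+z^2-2xyz-1,
$$
as defined on $\C^3$, which we equip with the maximum norm. The map $T$ has the polynomial inverse $(x,y,z)\mapsto(y,z,2yz-x)$. The function $I$ is symmetric in its variables and satisfies $I\circ T=I$ and
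\begin{equation}\label{e.square}
(x-yz)^2=I(x,y,z)+(y^2-1)(z^2-1).
\end{equation}
Define $x_n=x_n(p)$, $n\ge-1$, by $T^n(p)=(x_{n+1},x_n,x_{n-1})$. As in \cite{DMY}, we call $p$ a \emph{type-$\B$ point} if its forward orbit is bounded. The \emph{dynamical spectrum} of a holomorphic curve $\gamma:\C\to\C^3$ is
$$
B_\infty(\gamma)=\{t\in\C:\gamma(t)\text{ is of type }\B\}.
$$

\subsection{Preliminaries on the Dynamics of the Trace Map}

We start with a form of S\"ut\H{o}'s escape criterion \cite{Su}. Put $C_p=\max\{1,\|p\|\}$ and
$$
\mathcal U=\{(x,y,z)\in\C^3:|x|>1,\ |y|>1,\ |xy|>|z|\}.
$$

\begin{lemma}\label{l.escape}
We have $T(\mathcal U)\subseteq\mathcal U$. A point $p$ is of type $\B$ if and only if its forward orbit avoids $\mathcal U$, and in this case $\|T^n(p)\|\le5C_p^2$ for all $n\ge0$.
\end{lemma}

\begin{proof}
On $\mathcal U$ we have $|2xy-z|>|xy|$. Hence $T(\mathcal U)\subseteq\mathcal U$, and an orbit in $\mathcal U$ obeys $|x_{n+2}|>|x_{n+1}x_n|$ and is unbounded.

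Suppose that the forward orbit of $p$ avoids $\mathcal U$. Then $|x_n|$ and $|x_{n+1}|$ never both exceed $C_p$, since for the first such $n$ we would have $|x_{n-1}|\le C_p$ and so $T^n(p)\in\mathcal U$. Thus, if $|x_n|>C_p$, then $|x_{n\pm1}|\le C_p$, and \eqref{e.square} gives
$$
|x_n-x_{n+1}x_{n-1}|^2\le|I(p)|+(C_p^2+1)^2\le10C_p^4.
$$
It follows that $|x_n|\le5C_p^2$.
\end{proof}

\begin{lemma}\label{l.green}
There is a continuous function $G:\C^3\to[0,\infty)$, vanishing exactly at the type-$\B$ points, such that $G\circ\gamma$ is harmonic outside $B_\infty(\gamma)$ for every holomorphic $\gamma:\C\to\C^3$. Consequently, $B_\infty(\gamma)$ is closed and has no isolated points.
\end{lemma}

\begin{proof}
Let $\tau=\frac{1+\sqrt5}2$ and $h(x,y,z)=\tau\log^+|x|+\log^+|y|$, and set
$$
G=\lim_{n\to\infty}\tau^{-n}\,h\circ T^n.
$$
The limit is zero at type-$\B$ points. On $\mathcal U$, the relation $\tau^2=\tau+1$ gives
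$$
h\circ T-\tau h=\tau\log\Bigl|2-\frac z{xy}\Bigr|\in(0,\tau\log3).
$$
So on $\mathcal U$ the sequence increases and converges uniformly, and $G$ is positive and pluriharmonic there. By Lemma~\ref{l.escape} and the relation $G\circ T=\tau G$, the same is true of $G$ near every point that is not of type $\B$.

It remains to check continuity at type-$\B$ points. For any $q\in\C^3$, the numbers $b_n=\log3+\log^+|x_n(q)|$ satisfy $b_{n+2}\le\max\{b_{n+1}+b_n,\,b_{n-1}+\log3\}$. By induction $b_n\le\tau^{n+1}\log(3C_q)$, and so $G(q)\le6\log(3C_q)$. If $p$ is of type $\B$, we get for every $n$
$$
\limsup_{q\to p}G(q)=\tau^{-n}\limsup_{q\to p}G(T^n(q))\le6\tau^{-n}\log(15C_p^2).
$$
Thus $G$ is continuous at $p$.

An isolated point of $B_\infty(\gamma)$ would be a removable singularity of the harmonic function $G\circ\gamma$ and also a strict minimum, which is impossible.
\end{proof}

For $V>0$, let $S_V=\{p\in\R^3:I(p)=V\}$. This is a smooth $T$-invariant surface. Let $\Lambda_V$ be the set of points of $S_V$ whose forward and backward orbits are both bounded, and put
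$$
D(V)=\tfrac12\hdim\Lambda_V.
$$

\begin{theorem}[Casdagli \cite{Cas}; Damanik and Gorodetski \cite{DG09}; Cantat \cite{C}]\label{t.hyp}
For every $V>0$, $\Lambda_V$ is a Cantor set and a locally maximal transitive hyperbolic set of $T|_{S_V}$.
\end{theorem}

The first two papers treat large and small $V$, and the third treats all $V>0$. By the standard facts in Appendix~\ref{a.hyp}, for $q\in\Lambda_V$ and all small $\varepsilon>0$ the local unstable manifold
$$
W^u_\varepsilon(q)=\{p\in S_V:\operatorname{dist}(T^{-m}(p),T^{-m}(q))\le\varepsilon\text{ for all }m\ge0\}
$$
is an embedded $C^1$ arc with $q$ in its interior, and
\begin{equation}\label{e.slice}
\hdim\bigl(\Lambda_V\cap W^u_\varepsilon(q)\bigr)=D(V)\in(0,1).
\end{equation}

\subsection{Model-Independent Results}

\subsubsection{Admissible Curves}

Let $\mathcal P$ be the set of real polynomials that omit the values $1$ and $-1$ on $\C\setminus\R$. It is invariant under real affine changes of the variable.

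\begin{lemma}\label{l.montel}
A subfamily of $\mathcal P$ that is bounded at one nonreal point is uniformly bounded on every compact subset of $\C$.
\end{lemma}

\begin{proof}
By symmetry we may take the point in the upper half-plane. The family is normal in that half-plane by Montel's theorem. Being bounded at one point, it is locally uniformly bounded there. For $P\in\mathcal P$, all zeros of $P-1$ are real, so $|P(a+ib)-1|$ is a nondecreasing function of $|b|$. Hence a bound on the top side of a square $\{|a|,|b|\le L\}$ gives a bound on the whole square.
\end{proof}

Call a curve $\gamma:\C\to\C^3$ with real polynomial components \emph{admissible} if $x_n\circ\gamma\in\mathcal P$ for all $n\ge0$ and $B_\infty(\gamma)\ne\C$. For the rest of this section, $\gamma$ is admissible and $E=B_\infty(\gamma)$. Note that
$$
E\subseteq\R.
$$
Indeed, if $\{x_n\circ\gamma\}_{n\ge0}$ were bounded at a nonreal point, it would be bounded at every point by Lemma~\ref{l.montel}. We write
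$$
E^+=\{t\in E:I(\gamma(t))>0\},\qquad d(t)=D\bigl(I(\gamma(t))\bigr)\quad\text{for }t\in E^+.
$$

\subsubsection{Dynamical Spectrum: Magnifications}

We say that sets $E_j\subseteq\R$ \emph{converge} to a closed set $X$ if every point of $X$ is the limit of a sequence $u_j\in E_j$, and every accumulation point of any sequence $u_j\in E_j$ lies in $X$. The next proposition is the main step.

\begin{prop}\label{p.magnify}
Let $t_0\in E^+$, and let $t_j\in E$ and $r_j>0$ satisfy $t_j\to t_0$ and $r_j\to0$. Then a subsequence of the sets $E_j=(E-t_j)/r_j$ converges to a closed set $X\ni0$ such that $\hdim(X\cap J)=d(t_0)$ for every open interval $J$ that meets $X$.
\end{prop}

\begin{proof}
Put $V=I(\gamma(t_0))$.

\emph{Step 1: the limit curve.} By Lemma~\ref{l.escape} there is $R$ such that $\|T^n(\gamma(t_j))\|\le R-1$ for all $n\ge0$ and $j\ge0$. The point $t_j+ir_j$ is not real and hence not in $E$. So there is a first $n_j\ge0$ with $\|T^{n_j}(\gamma(t_j+ir_j))\|>R$. Since $t_j+ir_j\to t_0$, we have $n_j\to\infty$. Define
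$$
\psi_j(u)=T^{n_j}\bigl(\gamma(t_j+r_ju)\bigr),\qquad\text{so that}\quad B_\infty(\psi_j)=E_j.
$$
For $0\le m<n_j$, the components of $T^{-m}\circ\psi_j$ belong to $\mathcal P$. By the minimality of $n_j$, they are bounded by $2R^2+R$ at $u=i$. Lemma~\ref{l.montel} bounds them on compact sets, uniformly in $j$ and $m$. After passing to a subsequence, $\psi_j$ therefore converges locally uniformly to a holomorphic curve $\psi:\C\to\C^3$, and
\begin{equation}\label{e.backward}
\{T^{-m}\circ\psi\}_{m\ge0}\ \text{ is locally uniformly bounded on }\C.
\end{equation}
The curve $\psi$ is not constant, because $\|\psi(0)\|\le R-1$ and $\|\psi(i)\|\ge R$. Moreover $I(\psi_j(u))=I(\gamma(t_j+r_ju))\to V$, so $\psi(\R)\subseteq S_V$. Let $X=B_\infty(\psi)$. By \eqref{e.backward},
\begin{equation}\label{e.X}
X\cap\R=\{u\in\R:\psi(u)\in\Lambda_V\}.
\end{equation}

\emph{Step 2: convergence of the sets.} The functions $g_j=G\circ\psi_j$ vanish on $E_j$, are harmonic elsewhere, and converge locally uniformly to $g=G\circ\psi$, whose zero set is $X$. So every accumulation point of a sequence $u_j\in E_j$ lies in $X$. In particular $0\in X$.

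The function $g$ is nonnegative, continuous, and harmonic off the real axis. It does not vanish identically on $\R$, by \eqref{e.X}, since $\Lambda_V$ is totally disconnected and $\psi$ is not constant. By the minimum principle $g>0$ in both open half-planes, that is, $X\subseteq\R$. Now suppose that a disk centered at a point of $X$ misses $E_j$ for infinitely many $j$. Then $g$ is harmonic in this disk and vanishes at the center, so it vanishes in the whole disk. This contradicts $X\subseteq\R$. Hence $E_j$ converges to $X$.

\emph{Step 3: the dimension of $X$.} Let $a\in X$ with $\psi'(a)\ne0$, and put $q=\psi(a)\in\Lambda_V$. By \eqref{e.backward} and Cauchy's estimates, the maps $T^{-m}\circ\psi$ are equicontinuous at $a$. Thus $\psi$ sends a real neighborhood of $a$ into $W^u_\varepsilon(q)$. Since $\psi'(a)\ne0$, it maps every sufficiently small open interval around $a$ in a bi-Lipschitz way onto a neighborhood of $q$ in this arc. That neighborhood contains $W^u_{\varepsilon'}(q)$ for some $\varepsilon'>0$. By \eqref{e.slice} and \eqref{e.X}, the interval meets $X$ in a set of Hausdorff dimension $D(V)$.

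The zeros of $\psi'$ form a discrete set, and $X$ has no isolated points by Lemma~\ref{l.green}. So if $J$ meets $X$, then $X\cap J$ is, up to a countable set, a nonempty countable union of sets of dimension $D(V)=d(t_0)$.
\end{proof}

\subsubsection{Dynamical Spectrum: Hausdorff and Box-Counting Dimensions}

We now pass from the magnifications back to $E$. No further dynamics is involved. We write $\ubdim$ for the upper box-counting dimension and $|J|$ for the length of an interval $J$. All intervals have positive length.

\begin{lemma}\label{l.local}
For $t_0\in E^+$ and $\eta>0$, there is an open interval $U\ni t_0$ such that
\begin{enumerate}
\item $\ubdim(E\cap U)\le d(t_0)+\eta$;
\item $\hdim(E\cap O)\ge d(t_0)-\eta$ for every open set $O\subseteq\R$ that meets $E\cap U$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $U_k=(t_0-\frac1k,t_0+\frac1k)$. Both assertions persist when $U$ shrinks, so it suffices to prove each of them for some $U_k$.

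(1) Let $s=d(t_0)+\eta$. We claim that there is $k$ with the following property: if an interval $J$ with $|J|\le2/k$ meets $E\cap U_k$, then $E\cap J$ is covered by finitely many intervals $J_i$ with
$$
|J_i|\ge|J|/k\qquad\text{and}\qquad\sum_i|J_i|^s\le\tfrac12|J|^s.
$$
If not, choose a counterexample $J^k$ for each $k$, and apply Proposition~\ref{p.magnify} with $t_k\in J^k\cap E\cap U_k$ and $r_k=|J^k|$. The compact set $X\cap[-1,1]$ has Hausdorff dimension less than $s$. It is therefore covered by finitely many open intervals $L_i$ with $\sum|L_i|^s\le\frac12$. For large $k$ in the subsequence, the $L_i$ cover $E_k\cap[-1,1]$ and have length at least $1/k$. The intervals $t_k+r_kL_i$ then contradict the choice of $J^k$.

Given $0<\delta<2/k$, start from the interval $U_k$. Repeatedly replace each interval longer than $\delta$ by the cover from the claim, discarding intervals that miss $E\cap U_k$. Each step multiplies lengths by at most $2^{-1/s}$ and does not increase the sum of their $s$-th powers. We end with a cover of $E\cap U_k$ by intervals with lengths in $[\delta/k,\delta]$ whose $s$-th powers sum to at most $(2/k)^s$. There are at most $(2/\delta)^s$ of them, so $\ubdim(E\cap U_k)\le s$.

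(2) Let $s=d(t_0)-\eta$, which we may assume to be positive. Call a compact interval \emph{centered} if its midpoint is in $E$. We claim that there is $k$ with the following property: every centered interval $J\subseteq U_k$ contains $N\ge2$ centered intervals of a common length $c|J|$, separated by gaps of length at least $|J|/k$, such that $Nc^s\ge1$. Here $N$ and $c$ may depend on $J$.

If not, apply Proposition~\ref{p.magnify} to a sequence of counterexamples $[t_k-r_k,t_k+r_k]$. The set $X\cap(-\frac12,\frac12)$ has Hausdorff dimension, and hence upper box-counting dimension, greater than $s$. So for some $c<\frac12$ it contains $N\ge c^{-s}$ points at mutual distances at least $4c$. For large $k$ in the subsequence, $E_k\cap(-\frac12,\frac12)$ then contains $N$ points at mutual distances at least $3c$. The intervals of radius $c$ about these points lie in $[-1,1]$ and are separated by gaps of length at least $c$. Scaling back gives a contradiction once $k\ge2/c$.

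An open set $O$ that meets $E\cap U_k$ contains a centered interval $J_0\subseteq U_k$. Iterate the claim, starting from $J_0$, and divide a unit mass equally among the subintervals at each step. Since $E$ is closed, this produces a Cantor set $Y\subseteq E\cap O$ and a nonatomic probability measure $\nu$ on $Y$. Every interval $J$ of the construction satisfies $\nu(J)\le(|J|/|J_0|)^s$. If a Borel set $Z\subseteq Y$ has more than one point and $J$ is the smallest such interval containing it, then $\operatorname{diam}Z\ge|J|/k$. Therefore $\nu(Z)\le(k\operatorname{diam}Z/|J_0|)^s$, and $\hdim Y\ge s$ by the mass distribution principle.
\end{proof}

\begin{theorem}\label{t.general}
Let $\gamma$ be admissible. Then $d$ is continuous on $E^+$. If $O\subseteq\R$ is a bounded open set with $\emptyset\ne\overline{E\cap O}\subseteq E^+$, then the box-counting dimension of $E\cap O$ exists, and
$$
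\bdim(E\cap O)=\hdim(E\cap O)=\sup_{t\in E\cap O}d(t).
$$
\end{theorem}

\begin{proof}
By Lemma~\ref{l.local}, $d(t)$ is the local Hausdorff dimension of $E$ at every $t\in E^+$. The same lemma then gives $|d(t)-d(t_0)|\le\eta$ for $t\in E^+\cap U$, so $d$ is continuous.

Let $d^*$ be the supremum of $d$ over $E\cap O$, or equivalently over its closure. Part (2) of the lemma gives $\hdim(E\cap O)\ge d^*$. Covering $\overline{E\cap O}$ by finitely many of the intervals in part (1) gives $\ubdim(E\cap O)\le d^*+\eta$ for every $\eta>0$. The lower box-counting dimension lies between these two dimensions.
\end{proof}

\section{The Local Dimensions of the Essential Support}\label{sec:dims}

We return to the Verblunsky coefficients $\alpha\ne\beta$. Let $\rho=\sqrt{1-|\alpha|^2}$, $\sigma=\sqrt{1-|\beta|^2}$, and
$$
K=2\bigl(1-\operatorname{Re}(\bar\alpha\beta)\bigr)=\rho^2+\sigma^2+|\alpha-\beta|^2>2\rho\sigma.
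$$
Write $w=\zeta^2$ and $t=\frac12(\zeta+\zeta^{-1})$ with $\zeta\in\C\setminus\{0\}$. In the variable $t$, the curve of initial conditions is the line
$$
\gamma_{\alpha,\beta}(t)=\Bigl(\frac t\rho,\frac t\sigma,\frac K{2\rho\sigma}\Bigr).
$$
Indeed, the normalized transfer matrices
$$
M_0=\zeta^{-1}A(\beta,w),\qquad M_1=\zeta^{-1}A(\alpha,w),\qquad M_{n+1}=M_{n-1}M_n
$$
have determinant one, and the half-traces of $M_1$, $M_0$, $M_1M_0^{-1}$ are the components of $\gamma_{\alpha,\beta}(t)$. The identity $\operatorname{Tr}(MN)+\operatorname{Tr}(MN^{-1})=\operatorname{Tr}M\operatorname{Tr}N$ then gives
\begin{equation}\label{e.trace}
x_n(\gamma_{\alpha,\beta}(t))=\tfrac12\operatorname{Tr}M_n,\qquad n\ge0.
\end{equation}
For $w=e^{i\theta}$ with $0\le\theta<2\pi$, we put $t(w)=\cos(\theta/2)$ and
\begin{equation}\label{e.Iw}
I(w):=I\bigl(\gamma_{\alpha,\beta}(t(w))\bigr)=\frac{|\alpha-\beta|^2\sin^2(\theta/2)-(\operatorname{Im}\bar\alpha\beta)^2}{\rho^2\sigma^2}.
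\end{equation}
This function is continuous on $\partial\D$, has at most two zeros, and satisfies $I(1)\le0$.

\begin{theorem}[{Simon \cite[Theorem~12.8.3]{S2}}]\label{t.simon}
A point $w\in\partial\D$ belongs to $\Sigma_{\alpha,\beta}$ if and only if the sequence $\operatorname{Tr}M_n$ is bounded, that is, $t(w)\in B_\infty(\gamma_{\alpha,\beta})$.
\end{theorem}

\begin{lemma}\label{l.adm}
The line $\gamma_{\alpha,\beta}$ is admissible, and $B_\infty(\gamma_{\alpha,\beta})\subseteq[-1,1]$. In particular, $\Sigma_{\alpha,\beta}$ has no isolated points.
\end{lemma}

\begin{proof}
If $t\in\C\setminus[-1,1]$, we can choose $|\zeta|>1$. For $v\in\C^2$, put $Q(v)=|v_1|^2-|v_2|^2$. By \eqref{e.szego},
$$
Q\bigl(\zeta^{-1}A(a,w)v\bigr)=|\zeta|^2|v_1|^2-|\zeta|^{-2}|v_2|^2\ge|\zeta|^2Q(v).
$$
The matrix $M_n$ is a product of $f_n$ such factors, where $f_n$ is a Fibonacci number. Taking $v=(1,0)^T$, we get $Q(M_n^mv)\ge|\zeta|^{2mf_n}$ for all $m\ge1$. So $M_n$ has an eigenvalue $\kappa$ with $|\kappa|\ge|\zeta|^{f_n}>1$. By \eqref{e.trace}, $x_n=\frac12(\kappa+\kappa^{-1})$ differs from $\pm1$ and tends to infinity with $n$. The last assertion follows from Lemma~\ref{l.green} and Theorem~\ref{t.simon}.
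\end{proof}

\begin{prop}\label{p.nonneg}
The invariant $I(w)$ is nonnegative on $\Sigma_{\alpha,\beta}$.
\end{prop}

\begin{proof}
Suppose that $w\in\Sigma_{\alpha,\beta}$ and $I(w)<0$. The corresponding sequence $x_n$ is real and bounded, and by \eqref{e.square} it satisfies $(x_n^2-1)(x_{n-1}^2-1)\ge|I(w)|$ for all $n\ge0$. Since $x_{-1}=K/(2\rho\sigma)>1$, there is $c>1$ with $|x_n|\ge c$ for all $n$. The orbit avoids $\mathcal U$, so $|x_{n+1}|\le|x_{n-1}|/|x_n|\le|x_{n-1}|/c$. Hence $x_n\to0$, a contradiction.
\end{proof}

Numerical information about $D$ comes from the Fibonacci Hamiltonian, the discrete Schr\"odinger operator on the line whose potential takes the values $\lambda>0$ and $0$ along a Fibonacci sequence. Denote its spectrum by $\Sigma_\lambda$, and let $\ell_\lambda(t)=(\frac{t-\lambda}2,\frac t2,1)$.

\begin{theorem}[\cite{Su,DEGT,DG}]\label{t.schr}
We have $\Sigma_\lambda=B_\infty(\ell_\lambda)\cap\R$. Moreover:
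\begin{enumerate}
\item for $\lambda>4$, the lower box-counting dimension of $\Sigma_\lambda$ is at least $\log(1+\sqrt2)/\log(2\lambda+22)$;
\item for $\lambda\ge8$,
$$
\hdim\Sigma_\lambda\le\frac{\log(1+\sqrt2)}{\log\bigl(\frac12\bigl(\lambda-4+\sqrt{(\lambda-4)^2-12}\,\bigr)\bigr)};
$$
\item there are $c_1,c_2,\lambda_0>0$ such that $c_1\lambda\le1-\hdim\Sigma_\lambda\le c_2\lambda$ for $0<\lambda<\lambda_0$.
\end{enumerate}
\end{theorem}

The first assertion is S\"ut\H{o}'s, (1) and (2) are \cite[Theorem~2]{DEGT}, and (3) is \cite[Theorem~1.1]{DG}.

The line $\ell_\lambda$ is admissible. Indeed, for $n\ge0$, $2x_n\circ\ell_\lambda$ is the discriminant of a periodic Schr\"odinger operator, so the solutions of $x_n(\ell_\lambda(t))=\pm1$ are periodic or antiperiodic eigenvalues and hence real. Also $\ell_\lambda(t)\in\mathcal U$ for large $t$. Since $I\circ\ell_\lambda\equiv\lambda^2/4$, Theorem~\ref{t.general} gives
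\begin{equation}\label{e.schr}
\bdim\Sigma_\lambda=\hdim\Sigma_\lambda=D(\lambda^2/4)\qquad\text{for every }\lambda>0.
\end{equation}
(The equality of these dimensions at all couplings was first proved in \cite{DGY}.) By Theorem~\ref{t.schr}(3), $D(V)\to1$ as $V\downarrow0$, and we set $D(0)=1$.

We can now prove the dimension formula. It contains \cite[Theorem~3.2]{DMY}.

\begin{theorem}\label{t.main}
Let $\alpha,\beta\in\D$ be distinct. If an open set $O\subseteq\partial\D$ meets $\Sigma_{\alpha,\beta}$, then the box-counting dimension of $\Sigma_{\alpha,\beta}\cap O$ exists, and
\begin{equation}\label{e.open}
\bdim(\Sigma_{\alpha,\beta}\cap O)=\hdim(\Sigma_{\alpha,\beta}\cap O)=\sup_{w\in\Sigma_{\alpha,\beta}\cap O}D(I(w)).
\end{equation}
For every $w\in\Sigma_{\alpha,\beta}$,
\begin{equation}\label{e.local}
\lbdim(\Sigma_{\alpha,\beta};w)=\lhdim(\Sigma_{\alpha,\beta};w)=D(I(w)).
\end{equation}
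Moreover, $\Sigma_{\alpha,\beta}$ is a Cantor set of zero Lebesgue measure.
\end{theorem}

\begin{proof}
Let $Z$ be the closure of $\Sigma_{\alpha,\beta}\cap O$. By Proposition~\ref{p.nonneg}, $I\ge0$ on $Z$.

Suppose first that $I>0$ on $Z$. Then $1\notin Z$, because $I(1)\le0$. The map $w\mapsto t(w)$ is a diffeomorphism of $\partial\D\setminus\{1\}$ onto $(-1,1)$, and so it is bi-Lipschitz on $Z$. By Theorem~\ref{t.simon} and Lemma~\ref{l.adm}, \eqref{e.open} follows from Theorem~\ref{t.general}.

Suppose next that $I(w_0)=0$ for some $w_0\in Z$. Since $I$ has at most two zeros and $\Sigma_{\alpha,\beta}$ has no isolated points, $w_0$ is a limit of points $w_k\in\Sigma_{\alpha,\beta}\cap O$ with $I(w_k)>0$. The first case, applied to small arcs around $w_k$, gives $\hdim(\Sigma_{\alpha,\beta}\cap O)\ge D(I(w_k))\to1$. So all three terms in \eqref{e.open} equal one.

The function $D\circ I$ is continuous on $\Sigma_{\alpha,\beta}$, by Theorem~\ref{t.general} and the continuity of $D$ at zero. Thus \eqref{e.open} implies \eqref{e.local}. Finally, $D(V)<1$ for $V>0$. Hence $\Sigma_{\alpha,\beta}$ is, apart from at most two points, a countable union of sets of dimension less than one, and so it has measure zero. As it is nonempty, compact, and without isolated points, it is a Cantor set.
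\end{proof}

The estimates of \cite[Theorems~3.5 and~3.7]{DMY} follow, again at every point.

\begin{theorem}\label{t.bounds}
There are universal constants $I_0,C>0$ such that the following holds for all distinct $\alpha,\beta\in\D$ and all $w\in\Sigma_{\alpha,\beta}$. Let $\Delta(w)$ be the common value of $\lhdim(\Sigma_{\alpha,\beta};w)$ and $\lbdim(\Sigma_{\alpha,\beta};w)$. Then
\begin{align*}
I(w)>4\quad&\Rightarrow\quad\Delta(w)\ge\frac{\log(1+\sqrt2)}{\log S_u(w)},\\
I(w)\ge16\quad&\Rightarrow\quad\Delta(w)\le\frac{\log(1+\sqrt2)}{\log S_l(w)},\\
0\le I(w)<I_0\quad&\Rightarrow\quad C^{-1}\sqrt{I(w)}\le1-\Delta(w)\le C\sqrt{I(w)},
\end{align*}
where $S_u(w)=4\sqrt{I(w)}+22$ and
$$
S_l(w)=\frac12\Bigl(2\sqrt{I(w)}-4+\sqrt{\bigl(2\sqrt{I(w)}-4\bigr)^2-12}\,\Bigr).
$$
\end{theorem}

\begin{proof}
If $I(w)=0$, then $\Delta(w)=1$. Otherwise let $\lambda=2\sqrt{I(w)}$. By \eqref{e.local} and \eqref{e.schr}, $\Delta(w)=\bdim\Sigma_\lambda=\hdim\Sigma_\lambda$. Now apply Theorem~\ref{t.schr}.
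\end{proof}

\appendix

\section{Background on Horseshoes}\label{a.hyp}

Let $f$ be a $C^2$ diffeomorphism of a surface, and let $\Lambda$ be a Cantor set that is a locally maximal transitive hyperbolic set of $f$. Distances are measured in an adapted Riemannian metric. For $q\in\Lambda$, the set $W^u_\varepsilon(q)$ consists of the points whose backward orbits stay within $\varepsilon$ of that of $q$, and $W^s_\varepsilon(q)$ is defined in the same way with forward orbits. The following holds for all sufficiently small $\varepsilon>0$; see \cite{MM} and \cite{PT}, in particular Chapter~4 of the latter.
\begin{enumerate}
\item Each of $W^u_\varepsilon(q)$ and $W^s_\varepsilon(q)$ is an embedded $C^1$ arc with $q$ in its interior.
\item The numbers $h^{u}=\hdim(\Lambda\cap W^{u}_\varepsilon(q))$ and $h^{s}=\hdim(\Lambda\cap W^{s}_\varepsilon(q))$ lie in $(0,1)$ and depend on neither $q$ nor $\varepsilon$.
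\item $\hdim\Lambda=h^u+h^s$.
\end{enumerate}

For $f=T|_{S_V}$, the adapted distance is comparable to the Euclidean one near the compact set $\Lambda_V$. The involution $(x,y,z)\mapsto(z,y,x)$ preserves $S_V$ and conjugates $T$ to $T^{-1}$. Hence $h^u=h^s=D(V)$, which is \eqref{e.slice}.

\end{document}
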